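\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[$t$-aspect subconvexity for $GL(3)$ by the large sieve]{The large sieve and bounds for $L$-functions:\\ a short proof of $t$-aspect subconvexity for $GL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Munshi's bound
$$
L\left(\tfrac12+it,\pi\right)\ll_{\pi,\varepsilon}(1+|t|)^{\frac34-\frac1{16}+\varepsilon}
$$
for Hecke-Maass cusp forms $\pi$ for $SL(3,\mathbb Z)$. Its three steps are Dirichlet approximation, Voronoi summation and an elementary large sieve inequality.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Hecke-Maass cusp form $\pi$ for $SL(3,\mathbb Z)$, and write $\lambda(n_1,n_2)$ for its Fourier coefficients, scaled so that $\lambda(1,1)=1$. The dual form $\tilde\pi$ has coefficients $\lambda(n_2,n_1)=\overline{\lambda(n_1,n_2)}$. The series
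$$
L(s,\pi)=\sum_{n=1}^\infty\lambda(1,n)n^{-s}
$$
continues analytically to the whole plane, and a functional equation relates it to $L(1-s,\tilde\pi)$. Convexity then gives $L(1/2+it,\pi)\ll(1+|t|)^{3/4+\varepsilon}$. Our aim is a simple proof of the following improvement, which is the main theorem of Munshi \cite{Mu}.

\begin{theorem}
\label{mthm}
For every Hecke-Maass cusp form $\pi$ for $SL(3,\mathbb Z)$, every $\varepsilon>0$ and all real $t$,
$$
L\left(\tfrac12+it,\pi\right)\ll_{\pi,\varepsilon}(1+|t|)^{\frac34-\frac1{16}+\varepsilon}.
$$
\end{theorem}

Li \cite{Li} had reached this exponent for self-dual forms. Munshi treated all forms by Kloosterman's circle method together with a conductor lowering device. Aggarwal \cite{Ag} simplified that proof by removing the device, and obtained the exponent $27/40$. His argument retains the circle method, two Poisson summations, a correlation of Kloosterman sums and several rounds of stationary phase. Second moment estimates based on the delta symbol give the exponents $5/8$ (Aggarwal, Leung and Munshi \cite{ALM}) and $2/3$ (Dasgupta, Leung and Young \cite{DLY}); they need in addition the bounds of Deligne or Weil for complete sums. Lin \cite{Lin}, building on Holowinsky and Nelson \cite{HN}, avoids the delta symbol, as does Nelson \cite{Ne}, but their exponents are weaker than that of Theorem~\ref{mthm}.

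We obtain no new exponent. The gain is that the proof uses no delta symbol, evaluates no correlation of Kloosterman sums, and needs neither the Weil bound nor the Poisson summation steps of \cite{Mu} and \cite{Ag}. Stationary phase is applied to a single integral, whose weight and phase function are fixed.

Several of the ideas are borrowed. Cutting a sum into short pieces, attaching a rational number to each and applying Voronoi summation is Jutila's method \cite{Ju}. Its use for $GL(3)$ was proposed in a preprint of Baier and Zhao \cite{BZ}, aimed at the exponent $18/25$; we rely on no result of that preprint. Miller \cite{Mi} combined rational approximation with the $GL(3)$ Voronoi formula to bound additive twists. Treating all the pieces together by a large sieve goes back to Bombieri and Iwaniec \cite{BI}, and duality is applied after Voronoi summation in \cite{ALM} and \cite{DLY}. Our observation is that one may keep only the worst piece for each denominator, and then discard all cancellation inside the Kloosterman sums. A maximal form of the additive large sieve still yields Munshi's exponent.\\

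Since $L(1/2-it,\pi)=\overline{L(1/2+it,\tilde\pi)}$, we may take $t$ large and positive. Fix $0<\varepsilon\leq1/20$. Implied constants may depend on $\pi$ and $\varepsilon$, and $F\lesssim G$ stands for $F\ll t^{\kappa\varepsilon}G$ with an absolute constant $\kappa$. We write $m\sim M$ for $M\leq m<2M$, $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$, and $e(z)=e^{2\pi iz}$.

The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth dyadic partition of unity give
\begin{align}
\label{afe}
L\left(\tfrac12+it,\pi\right)\lesssim1+\sup_{1/2\leq N\leq t^{3/2+\varepsilon}}\frac{|S(N)|}{N^{1/2}},\qquad S(N)=\sum_{n=1}^\infty\lambda(1,n)n^{-it}V\left(\frac nN\right).
\end{align}
Here $V$ is smooth and supported in $[1,2]$. It may vary with $t$ and $N$, but $V^{(j)}\ll_j1$ uniformly.

\begin{proposition}
\label{prop}
If $t\leq N\leq t^{3/2+\varepsilon}$, then $S(N)\lesssim t^{1/2}N^{5/8}$.
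\end{proposition}

In this range we get $|S(N)|/N^{1/2}\lesssim t^{1/2}N^{1/8}\lesssim t^{11/16}$. For $N<t$, the Cauchy inequality and Lemma~\ref{rs} below give $|S(N)|/N^{1/2}\lesssim t^{1/2}$. As $\varepsilon$ is arbitrarily small, Theorem~\ref{mthm} follows from \eqref{afe}.

From now on $N$ is as in the proposition, and
$$
Q=N^{3/8},\qquad K=N/Q^2=N^{1/4}.
$$
Because $N\leq t^{31/20}$, we have
\begin{align}
\label{sizes}
K=o(t^{1/2})\qquad\text{and}\qquad 1/Q=o(t/N).
\end{align}

Here is an outline, which also explains the choice of $Q$. In Section~\ref{sec-dir} we bound $S(N)$ by $t^{1/2}Q^{-1}\sum_{q\leq Q}|A_q|$, where $A_q$ is a sum of length $Q^2$ twisted by an additive character modulo $q$. In Section~\ref{sec-vor} the Voronoi formula turns $A_q$ into a sum of length $M=N^2/Q^3$. After the Kloosterman sums are opened, the typical part of $\sum|A_q|$ is at most
$$
\frac{Q^2}{N^{1/3}}\sum_{q\sim Q}\frac1q\;\sideset{}{^\star}\sum_{b\bmod q}\;\max_{|y|\ll K}\Bigl|\sum_{m\sim M}\frac{\lambda(m,1)}{m^{1/3}}\,e\Bigl(\frac{bm}q+y\Bigl(\frac mM\Bigr)^{1/3}\Bigr)\Bigr|,
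$$
where $\star$ restricts to $(b,q)=1$. For fixed $y$ the large sieve constant would be $M+Q^2$. The point is that the maximum over $y$ raises it only to $M+Q^2K^{1/2}$, rather than to $M+Q^2K$. This leads in Section~\ref{sec-ls} to the bound $N+Q^2N^{1/4}$, whose terms agree when $Q=N^{3/8}$.

\section{$GL(3)$ Voronoi summation formula and a large sieve inequality}

\subsection{The summation formula}
We quote two standard facts about $\pi$. The first is the Voronoi formula of Miller and Schmid \cite{MS}, together with the asymptotic expansion of its kernel \cite{Qi}. Both are recorded in the present normalization in \cite[Section 3]{Lin}; see also \cite[Lemma 6]{Bl}. As usual
$$
S(a,m;c)=\sideset{}{^\star}\sum_{b\bmod c}e\left(\frac{a\bar b+mb}c\right),\qquad b\bar b\equiv1\bmod c.
$$

\begin{lemma}
\label{voronoi}
There are functions $J_\pm$ on $(0,\infty)$ and constants $B_j^\pm$, depending only on $\pi$, with the following properties. If $h\in C_c^\infty(0,\infty)$ and $a\bar a\equiv1\bmod q$, then
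\begin{align*}
\sum_{n=1}^\infty&\lambda(1,n)e\left(-\frac{an}q\right)h(n)\\
&=\sum_\pm\sum_{cn_1=q}\frac{n_1}{q^2}\sum_{n_2=1}^\infty\lambda(n_2,n_1)S(\bar a,\mp n_2;c)\int_0^\infty h(x)J_\pm\left(\frac{n_1^2n_2x}{q^3}\right)\mathrm dx.
\end{align*}
For every integer $k\geq1$ and all $z>0$,
\begin{align}
\label{kernel}
J_\pm(z)=e(\pm3z^{1/3})\sum_{j=1}^kB_j^\pm z^{-j/3}+O_k\bigl(z^{-(k+1)/3}\bigr).
\end{align}
\end{lemma}

The expansion is usually stated for large $z$. For bounded $z$ it follows from the estimate $J_\pm(z)\ll z^{-1/2}$, also given in \cite[Section 3]{Lin}, which rests on the Jacquet-Shalika bound \cite{JS} for the Langlands parameters.

The second fact comes from Rankin-Selberg theory (see \cite{Go} or \cite[Section 3]{Lin}).

\begin{lemma}
\label{rs}
For $X\geq1$,
$$
\mathop{\sum\sum}_{n_1^2n_2\leq X}|\lambda(n_2,n_1)|^2\ll X^{1+\varepsilon}.
$$
\end{lemma}

\subsection{A maximal large sieve inequality}
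We recall the first and second derivative tests for exponential sums \cite[Theorems 2.1 and 2.2]{GK}. Let $M>1/2$ and $\Lambda>0$, and let $f$ be real and smooth on $[M,2M]$. Then
\begin{align}
\label{vdc}
\sum_{m\sim M}e(f(m))\ll\begin{cases}\Lambda^{-1}&\text{if $f'$ is monotone and $\|f'\|\geq\Lambda$},\\ M\Lambda^{1/2}+\Lambda^{-1/2}&\text{if $|f''|\asymp\Lambda$}.\end{cases}
\end{align}
Inserting these into the familiar duality proof of the large sieve gives the next lemma. In both statement and proof it is a discrete counterpart of Carleson's maximal estimate for the Schr\"odinger equation on the line \cite{Ca}.

\begin{lemma}
\label{sieve}
Let $M>0$, $Y\geq1$ and $0<\delta\leq1/2$. Let $\theta_1,\dots,\theta_R$ be real numbers with $\|\theta_r-\theta_s\|\geq\delta$ for $r\neq s$. Then for any complex numbers $u_m$,
$$
\sum_{r=1}^R\max_{|y|\leq Y}\Bigl|\sum_{m\sim M}u_m\,e\Bigl(m\theta_r+y\Bigl(\frac mM\Bigr)^{1/3}\Bigr)\Bigr|^2\ll\Bigl(M+\frac{Y^{1/2}}\delta\log\frac1\delta\Bigr)\sum_{m\sim M}|u_m|^2.
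$$
\end{lemma}

\begin{proof}
The sums over $m$ are empty unless $M>1/2$. Put
$$
T(\theta,y)=\sum_{m\sim M}e(f(m)),\qquad f(x)=\theta x+y(x/M)^{1/3}.
$$
We claim that
\begin{align}
\label{T}
T(\theta,y)\ll Y^{1/2}/\|\theta\|\qquad\text{for }\theta\notin\mathbb Z,\ |y|\leq2Y.
\end{align}
On $[M,2M]$ the derivative $f'$ is monotone, $|f'-\theta|\leq|y|/(3M)$, and $|f''|\asymp|y|/M^2$. If $|y|\leq M\|\theta\|$, then $\|f'\|\geq\frac23\|\theta\|$, and the first case of \eqref{vdc} gives $T(\theta,y)\ll1/\|\theta\|$. If $|y|>M\|\theta\|$, the second case gives
$$
T(\theta,y)\ll|y|^{1/2}\left(1+M/|y|\right)\ll Y^{1/2}/\|\theta\|.
$$
So \eqref{T} holds.

Let the $r$-th maximum be attained at $y_r$. A matrix and its transpose have the same operator norm, so it is enough to bound, for arbitrary complex $\xi_r$,
$$
\sum_{m\sim M}\Bigl|\sum_r\xi_r\,e\Bigl(m\theta_r+y_r\Bigl(\frac mM\Bigr)^{1/3}\Bigr)\Bigr|^2\leq\sum_r|\xi_r|^2\sum_s|T(\theta_r-\theta_s,y_r-y_s)|.
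$$
Here we expanded the square and used $2|\xi_r\xi_s|\leq|\xi_r|^2+|\xi_s|^2$. In the inner sum the term $s=r$ is at most $2M$. By \eqref{T} and the spacing condition, the other terms total
$$
\ll Y^{1/2}\sum_{1\leq j\leq1/\delta}\frac1{j\delta}\ll\frac{Y^{1/2}}\delta\log\frac1\delta.
$$
This gives the stated constant.
\end{proof}

\section{Application of Dirichlet approximation}
\label{sec-dir}

\subsection{Passing to short sums}
We first write $n^{-it}$ as an integral of additive characters. The integral is a localized form of the zero frequency in Lin's key identity \cite{Lin}. Fix a smooth function $W$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$, and set
$$
I(K)=\int_{\mathbb R}W(Kv)\exp\bigl(it(v-e^v)\bigr)\,\mathrm dv.
$$
The function $v-e^v$ is stationary only at $v=0$, where its second derivative is $-1$. Hence $|I(1)|\asymp t^{-1/2}$ by the classical stationary phase formula. The weight $W(v)-W(Kv)$ has total variation $O(1)$ and is supported in $1/(2K)\leq|v|\leq1$. There the derivative $1-e^v$ is monotone and $\gg1/K$ in absolute value, so one integration by parts gives $I(1)-I(K)\ll K/t$. By \eqref{sizes},
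\begin{align}
\label{IK}
|I(K)|\gg t^{-1/2}.
\end{align}

For any $n\geq1$, the substitution $e^v=2\pi n\alpha/t$ shows that
$$
I(K)\,n^{-it}=\int_0^\infty\left(\frac{2\pi\alpha}t\right)^{it}W\left(K\log\frac{2\pi n\alpha}t\right)e(-n\alpha)\,\frac{\mathrm d\alpha}\alpha.
$$
Multiply by $\lambda(1,n)V(n/N)$ and sum over $n$. With \eqref{IK} this yields
\begin{align}
\label{short}
S(N)\ll t^{1/2}\int_0^\infty|A(\alpha)|\,\frac{\mathrm d\alpha}\alpha,\qquad A(\alpha)=\sum_{n=1}^\infty\lambda(1,n)e(-n\alpha)g_\alpha(n),
\end{align}
where
$$
g_\alpha(x)=V\left(\frac xN\right)W\left(K\log\frac{2\pi x\alpha}t\right).
$$
The function $g_\alpha$ vanishes identically unless $\alpha$ lies in $\mathcal I=[t/(40N),t/N]$. Its support lies in a subinterval of $[N,2N]$ of length $O(N/K)=O(Q^2)$, and $g_\alpha^{(j)}\ll_jQ^{-2j}$.

\subsection{One sum for each denominator}
For $1\leq q\leq Q$ let $\mathfrak M_q$ be the set of $\alpha\in\mathcal I$ such that
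\begin{align}
\label{dir}
\left|\alpha-\frac aq\right|\leq\frac1{qQ}
\end{align}
for some integer $a$ coprime to $q$. By Dirichlet's theorem these sets cover $\mathcal I$. By \eqref{sizes} we have $1/Q<\alpha$ on $\mathcal I$, so \eqref{dir} forces $0<a<2q\alpha\leq2qt/N$. Thus $\mathfrak M_q$ is covered by at most $2qt/N$ intervals of length $2/(qQ)$, and
$$
\int_{\mathfrak M_q}\frac{\mathrm d\alpha}\alpha\ll\frac Nt\cdot\frac{qt}N\cdot\frac1{qQ}=\frac1Q.
$$
Choose $\alpha\in\mathfrak M_q$ at which $|A(\alpha)|$ is largest, let $a_q$ be a corresponding numerator in \eqref{dir}, and put
$$
h_q(x)=g_\alpha(x)\,e\bigl((a_q/q-\alpha)x\bigr).
$$
If $\mathfrak M_q$ is empty, take $a_q=1$ and $h_q=0$. Since $qQ\leq Q^2$, the properties of $g_\alpha$, together with \eqref{short} and \eqref{dir}, give the following.

\begin{lemma}
\label{reduction}
There are integers $a_q$ coprime to $q$, and smooth functions $h_q$ supported in $[N,2N]$ with
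\begin{align}
\label{hq}
\int_0^\infty|h_q(x)|\,\mathrm dx\ll Q^2,\qquad h_q^{(j)}\ll_j(qQ)^{-j}\quad(j\geq0),
\end{align}
such that
$$
S(N)\ll\frac{t^{1/2}}Q\sum_{q\leq Q}|A_q|,\qquad A_q=\sum_{n=1}^\infty\lambda(1,n)e\left(-\frac{a_qn}q\right)h_q(n).
$$
\end{lemma}

It remains to show that $\sum_{q\leq Q}|A_q|\lesssim N$.

\section{Application of Voronoi summation}
\label{sec-vor}

\subsection{Truncating the dual sum}
Apply Lemma~\ref{voronoi} to $A_q$. Let $N^\star$ be the power of $2$ with $N^\star\sim N^{7/8+\varepsilon}$, and consider a term with $n=n_1^2n_2\geq N^\star$. Then $N^{7/8}\leq n^{1-\varepsilon}$, and on the support of $h_q$ the argument of $J_\pm$ is at least $nN/Q^3=nN^{-1/8}\geq n^{6/7}$. So for a large fixed $k$, the error in \eqref{kernel} contributes $O(n^{-2})$ to the integral over $x$.

In the $j$-th main term put $x=Nw^3$ and $\rho=(nN)^{1/3}/q\geq1$. Integrating by parts $\ell$ times and using \eqref{hq}, we find
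$$
\frac{3N}{\rho^j}\int_0^\infty h_q(Nw^3)w^{2-j}e(\pm3\rho w)\,\mathrm dw\ll_\ell N\left(\frac N{qQ\rho}\right)^\ell=N\left(\frac{N^{7/8}}n\right)^{\ell/3}\leq Nn^{-\varepsilon\ell/3}.
$$
For large $\ell$ this too is $O(n^{-2})$. By the trivial bound $|S(\bar a_q,\mp n_2;c)|\leq c$ and Lemma~\ref{rs}, the terms with $n_1^2n_2\geq N^\star$ contribute $O(1)$ to $A_q$.

We split the other terms into blocks $n_1^2n_2\sim X$, where $X=1,2,4,\dots,N^\star/2$, and use \eqref{kernel} with $k=1$. For each sign, a block contributes $B_1^\pm P_q^\pm(X)+O(E_q^\pm(X))$, where
\begin{align}
\label{P}
P_q^\pm(X)=\sum_{cn_1=q}\frac1c\int_0^\infty\frac{h_q(x)}{x^{1/3}}\sum_{n_2\sim X/n_1^2}&\frac{\lambda(n_2,n_1)}{(n_1^2n_2)^{1/3}}\,S(\bar a_q,\mp n_2;c)\\
\nonumber&\times e\left(\pm\frac{3(n_1^2n_2x)^{1/3}}q\right)\mathrm dx
\end{align}
and
$$
E_q^\pm(X)=\frac{Q^2}{(XN)^{2/3}}\sum_{cn_1=q}n_1\sum_{n_2\sim X/n_1^2}\bigl|\lambda(n_2,n_1)S(\bar a_q,\mp n_2;c)\bigr|.
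$$

\subsection{The error term}
By orthogonality, $\sum_{m\bmod c}|S(a,m;c)|^2=c\varphi(c)\leq c^2$. For $cn_1=q$ it follows that
$$
n_1^2\sum_{n_2\sim X/n_1^2}|S(\bar a_q,\mp n_2;c)|^2\leq n_1^2\left(\frac{2X}{n_1^2c}+1\right)c^2\leq2XQ+Q^2.
$$
The Cauchy inequality, Lemma~\ref{rs} and the divisor bound now give
$$
E_q^\pm(X)\lesssim\frac{Q^2X^{1/2}}{(XN)^{2/3}}(XQ+Q^2)^{1/2}\ll N^{1/12}\bigl(X^{1/3}Q^{1/2}+Q\bigr)\lesssim N^{9/16},
$$
since $1\leq X\lesssim N^{7/8}$. Summing over $q\leq N^{3/8}$ and over the $O(\log t)$ blocks, we have proved the following.

\begin{lemma}
\label{dual}
With $P_q^\pm(X)$ as in \eqref{P},
$$
\sum_{q\leq Q}|A_q|\lesssim N^{15/16}+\max_\pm\;\sup_{1\leq X\leq N^\star}\;\sum_{q\leq Q}|P_q^\pm(X)|.
$$
\end{lemma}

\section{Application of Cauchy inequality and the large sieve}
\label{sec-ls}

\subsection{Opening the Kloosterman sums}
Fix the sign and $1\leq X\leq N^\star$. For each $n_1$ put $M=X/n_1^2$ and
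$$
D_{n_1}(\theta,y)=\sum_{m\sim M}u_m\,e\Bigl(m\theta+y\Bigl(\frac mM\Bigr)^{1/3}\Bigr),\qquad u_m=\frac{\lambda(m,n_1)}{(n_1^2m)^{1/3}}.
$$
Lemma~\ref{rs} shows, uniformly in $n_1$, that
\begin{align}
\label{norm}
\sum_{m\sim M}|u_m|^2\lesssim X^{1/3}\lesssim N^{7/24}.
\end{align}
The last factor in \eqref{P} equals $e(y(n_2/M)^{1/3})$ with $y=\pm3(Xx)^{1/3}/q$. On the support of $h_q$ we have $|y|\leq Z/q$, where
$$
Z=4(N^\star N)^{1/3},\qquad Q\leq Z\lesssim N^{5/8}.
$$
Now insert the definition of the Kloosterman sum in \eqref{P}, and take absolute values outside the sum over $n_2$. The numerator $a_q$ disappears, and \eqref{hq} gives
\begin{align}
\label{opened}
\sum_{q\leq Q}|P_q^\pm(X)|\ll\frac{Q^2}{N^{1/3}}\sum_{n_1\leq Q}\;\sum_{c\leq Q/n_1}\frac1c\;\sideset{}{^\star}\sum_{b\bmod c}\;\max_{|y|\leq Z/(cn_1)}\left|D_{n_1}\left(\frac bc,y\right)\right|.
\end{align}

\subsection{Bounding $S(N)$}
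Fix $n_1$ and a power of two $C$ with $1\leq C\leq Q/n_1$. Let $\Sigma(n_1,C)$ be the part of the sum over $c$ and $b$ in \eqref{opened} with $c\sim C$, and put $Y=Z/(Cn_1)\geq1$. Since $\sum_{c\sim C}\varphi(c)/c^2\leq1$, the Cauchy inequality gives
$$
\Sigma(n_1,C)^2\leq\sum_{c\sim C}\;\sideset{}{^\star}\sum_{b\bmod c}\;\max_{|y|\leq Y}\left|D_{n_1}\left(\frac bc,y\right)\right|^2.
$$
The reduced fractions $b/c$ are at least $\delta=1/(4C^2)$ apart modulo $1$, so Lemma~\ref{sieve} applies. Up to a logarithm, the constant it provides is
$$
M+C^2Y^{1/2}=\frac{X+(Cn_1)^{3/2}Z^{1/2}}{n_1^2}\leq\frac{N^\star+Q^{3/2}Z^{1/2}}{n_1^2}\lesssim\frac{N^{7/8}}{n_1^2}.
$$
Together with \eqref{norm}, this shows that
$$
\Sigma(n_1,C)\lesssim\frac{\bigl(N^{7/8}N^{7/24}\bigr)^{1/2}}{n_1}=\frac{N^{7/12}}{n_1}.
$$
The sums over $n_1$ and $C$ cost a logarithm each, and $Q^2N^{-1/3}=N^{5/12}$. Hence \eqref{opened} is $\lesssim N$. Lemma~\ref{dual} then gives $\sum_{q\leq Q}|A_q|\lesssim N$, and Lemma~\ref{reduction} gives
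$$
S(N)\lesssim\frac{t^{1/2}N}Q=t^{1/2}N^{5/8}.
$$
Proposition~\ref{prop} is established, and with it Theorem~\ref{mthm}.

\end{document}
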